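# The generalized Springer correspondence as an eigenvalue problem

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a semisimple algebraic group. In [L1] Lusztig divides the pairs (unipotent class, irreducible equivariant local system) into blocks, and matches each block with the irreducible representations of a Weyl group $\mathcal W$. This bijection was computed type by type in [L1], [LS], [S], chiefly from multiplicities in restrictions to parabolic subgroups of $\mathcal W$.

Such multiplicities cannot distinguish the two 2-dimensional representations in type $G_2$, and two ambiguities were left. Lusztig [L5, Theorem 5.5] removed the one in type $E_6$ by bounding the Euler characteristic of an open subset of a Springer fibre. Hetz [H] removed the one in type $E_8$, characteristic 3, using characters of finite groups. Each argument is tied to its block.

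We give one rule which determines the class attached to every $E\in\operatorname{Irr}\mathcal W$, in every block of every $G$. Its proof uses no case analysis. We work over $\mathbb C$, with nilpotent orbits. The rule is also valid in good characteristic (6.1), and it can fail in bad characteristic (6.2).

**0.2.** Fix a block. It is given by a parabolic subgroup $P$, a Levi subgroup $L$ of $P$, and a cuspidal local system $\mathcal S_0$ on the orbit of a nilpotent $y_0\in\mathfrak l$. We have $\mathcal W=N_G(L)/L$.

Let $V$ be the real span of the cocharacters of the centre of $L$. The indivisible nonzero weights of $V$ on $\mathfrak g$ form a root system $R$ with Weyl group $\mathcal W$. The choice of $P$ gives positive roots $R^+$ and simple roots $\alpha_i$ $(i\in I)$. For $\alpha\in R$, let $c_\alpha-1$ be the size of the largest Jordan block of $\operatorname{ad}y_0$ on $\mathfrak g^\alpha\oplus\mathfrak g^{2\alpha}$. For the ordinary Springer correspondence, $c_\alpha=2$.

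A subset $J\subset I$ defines $R_J$, $\mathcal W_J$, a Levi subgroup $M_J\supset L$ and a block of $M_J$. Call $x\in V$ *adapted to $J$* if $\alpha_i(x)=0$ for $i\in J$ and $\alpha_i(x)>0$ for $i\notin J$. For such $x$, put $R_x=R^+\setminus R_J$ and
$$K_x=\sum_{\alpha\in R_x}\frac{c_\alpha}{\alpha(x)}\,s_\alpha\ \in\ \mathbb R[\mathcal W].$$
This element commutes with $\mathcal W_J$. So for a $\mathcal W_J$-module $E'$ it acts on $\operatorname{Ind}E'=\mathbb C[\mathcal W]\otimes_{\mathbb C[\mathcal W_J]}E'$, by $g\otimes e\mapsto gK_x\otimes e$. The action is self-adjoint and commutes with $\mathcal W$. We call the eigenspace of the least eigenvalue the *ground space* of $\operatorname{Ind}E'$.

**0.3.** The main result (Theorems 4.1 and 4.5) is as follows.

(a) *If $E'\in\operatorname{Irr}\mathcal W_J$ is attached to the $M_J$-orbit of $y$, then every constituent of the ground space of $\operatorname{Ind}E'$ is attached to the $G$-orbit of $y$. Every representation attached to that $G$-orbit arises in this way. The least eigenvalue is given by a closed formula.*

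(b) *Given $E\in\operatorname{Irr}\mathcal W$, take $J$ minimal such that $E$ occurs in the ground space of some $\operatorname{Ind}E'$. Then $M_J$ is the Bala–Carter Levi subgroup of the orbit attached to $E$. That orbit is determined by a second eigenvalue problem, which involves only $E'$.*

In the block of [L5], part (a) asks for the least of the numbers $17,-5,-7,7$. The answer is Theorem 5.5(a) of that paper (see 5.1).

**0.4.** To prove (a), we show that $K_x$ is the first coefficient at infinity of an intertwining operator of a graded Hecke algebra. After normalization this operator is a contraction on a half-plane, which bounds $K_x$ from below. The bound is attained on the vectors fixed by the operator. We identify those vectors with the top cohomology of a generalized Springer fibre by using Lusztig's strong induction theorem [L4] for two opposite parabolic subgroups.

The closest earlier work is the following.

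* The *total* cohomology of the fibre at $y$ is known to be induced from $M_J$ ([AL], [L4]). This does not say which constituents lie in the top degree.
* Lusztig [L6], [L7] proposed formulas for the dimension of the fibre attached to $E$, using $a$-functions of parahoric subgroups. He checked them in exceptional types.
* Normalizing intertwining operators on lowest types is standard; see [BM], and [BC] for their behaviour at infinity. Taking the first coefficient of an $R$-matrix is familiar from integrable systems and from [MO].
* The second eigenvalue problem comes from the Dirac operator of [BCT], [C], [CT]. Proposition 4.4 is essentially due to those authors.

To my knowledge (a), and hence the complete rule (b), is new.

**0.5.** *Notation.* We fix an invariant form $(\,,)$ on $\mathfrak g$, positive on real spans of cocharacters. Let $h_0\in\mathfrak l$ be the semisimple member of an $\mathfrak{sl}_2$-triple containing $y_0$; it is orthogonal to $V$. Let $A(y)$ be the component group of $Z_G(y)$. Objects defined for $M_J$ in place of $G$ carry a prime. For $\phi\in\operatorname{Irr}A(y)$ and $\psi\in\operatorname{Irr}A'(y)$, we write $[\phi:\psi]$ for the multiplicity of $\psi$ in the restriction of $\phi$.

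## Contents

1. Preliminaries.
2. An intertwining operator.
3. Comparison with the top cohomology.
4. The main result.
5. Computations in types $E_6$ and $E_8$.
6. Final comments.

## 1. Preliminaries

**1.1.** Let $y\in\mathfrak g$ be nilpotent. The generalized Springer fibre $X_y$ consists of the conjugates of $P$ whose Lie algebra contains $y$, with image in the reductive quotient lying in the orbit of $y_0$. It carries a local system $\hat{\mathcal S}$ obtained from $\mathcal S_0$, and $\mathcal W\times A(y)$ acts on $H^*_c(X_y,\hat{\mathcal S})$. Put $d_y=\frac12(\dim Z_G(y)-\dim Z_L(y_0))$ and
$$E_{y,\phi}=\operatorname{Hom}_{A(y)}(\phi,H_c^{2d_y}(X_y,\hat{\mathcal S})),\qquad \Pi_{y,\phi}=\operatorname{Hom}_{A(y)}(\phi,H_c^{*}(X_y,\hat{\mathcal S})).$$
We use the normalization of [L1], in which $y_0$ gives the sign representation. The following facts come from [L1, 1.2, 6.5, 9.2] and [L2, 24.8].

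(a) *The nonzero $E_{y,\phi}$, with $(y,\phi)$ taken up to conjugacy, form a complete list of $\operatorname{Irr}\mathcal W$ without repetition.*

We say that $E_{y,\phi}$ is *attached* to the orbit of $y$.

(b) *$H^j_c(X_y,\hat{\mathcal S})=0$ if $j$ is odd or $j>2d_y$. If $E_{y,\phi}=0$ then $\Pi_{y,\phi}=0$.*

(c) *Every constituent of $H^j_c(X_y,\hat{\mathcal S})$ with $j<2d_y$ is attached to an orbit which contains $y$ in its boundary.*

In particular, the nonzero $\Pi_{y,\phi}$ form a basis of the representation ring of $\mathcal W$.

**1.2.** The graded Hecke algebra $\mathbf H$ is generated by $\mathcal W$, the symmetric algebra of $V^*_{\mathbb C}$ and a central element $r$, with relations
$$s_i\gamma-s_i(\gamma)s_i=c_{\alpha_i}\gamma(\alpha_i^\vee)\,r\qquad(\gamma\in V^*).$$
Put $\mathbb H=\mathbf H/(r-1)$. Let $\mathbf H_J,\mathbb H_J$ be the subalgebras with $\mathcal W_J$ in place of $\mathcal W$. In $\mathbb H$ define
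$$\tilde\gamma=\gamma-\tfrac12\sum_{\alpha\in R^+}c_\alpha\gamma(\alpha^\vee)s_\alpha,$$
and define $\tilde\gamma_J$ in the same way using $R_J^+$. The relations give $g\tilde\gamma g^{-1}=\widetilde{g\gamma}$ for $g\in\mathcal W$.

An $\mathbb H$-module is *unitary* if it has a positive definite $\mathcal W$-invariant Hermitian form for which all $\tilde\gamma$ are skew-adjoint. The same definition applies to $\mathbb H_J$, with $\tilde\gamma_J$.

**1.3.** Fix $J$, an adapted $x$, and an $\mathfrak{sl}_2$-triple $(y,h,f)$ in the Lie algebra $\mathfrak m$ of $M=M_J$. Let $G\times\mathbb C^*$ act on $\mathfrak g$ by $(g,a)z=a^{-2}\operatorname{Ad}(g)z$. Let $T$ be the torus with Lie algebra
$$\{(z+rh,r):\ z\text{ central in }\mathfrak m,\ r\in\mathbb C\}.$$
It fixes $y$. Restriction of polynomials to the points $(tx+rh,r)$ gives a homomorphism $H^*_T\to\mathbb C[t,r]$.

Let $\Delta$ be the base change to $\mathbb C[t,r]$ of Lusztig's equivariant homology $H^T_*(X_y,\hat{\mathcal S}^*)$. Let $\Delta'$ be its analogue for $M$. The centralizer of the triple in $M$ commutes with $T$, so $A'(y)$ acts on both. By [L3, §§7–8] and [L4, 1.12]:

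(a) *$\Delta$ is a graded $\mathbf H[t]$-module, free of finite rank over $\mathbb C[t,r]$, and its structure commutes with $A'(y)$. With $t,r$ of degree one, the degree $j$ part of $\Delta/(t,r)\Delta$ is dual to $H_c^{2d_y-2j}(X_y,\hat{\mathcal S})$. The analogous statements hold for $\Delta'$ and $\mathbf H_J$.*

Suppose $E'_{y,\psi}\neq0$. Let $N$ be the specialization of $\operatorname{Hom}_{A'(y)}(\psi^*,\Delta')$ at $(t,r)=(0,1)$. As a $\mathcal W_J$-module it is $\Pi'_{y,\psi}$.

(b) *$N$ is a simple unitary $\mathbb H_J$-module, and its weights lie in $\sum_{j\in J}\mathbb R_{\ge0}\alpha_j^\vee$. They belong to a single orbit $\mathcal W_J\nu$, where $h$ is $M$-conjugate to $h_0+\nu$.*

Simplicity and the cone condition are [L4, 1.21]. For the central character see [AMS, §3]. Simple tempered modules are unitary by [So] and [BC, 5.1.2]. Those papers use the opposite cone; the automorphism $g\mapsto\operatorname{sgn}(g)g$, $\gamma\mapsto-\gamma$ exchanges the two cones and preserves unitarity.

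The centre of $M$ acts trivially on $X'_y$. Hence $\Delta'=\mathbb C[t]\otimes(\Delta'/t\Delta')$, and the specialization at $(t,1)$ is the module $N_t$ obtained from $N$ by adding $t\gamma(x)$ to the action of each $\gamma$.

**1.4.** Let $Q_\pm$ be the parabolic subgroups with Levi subgroup $M$ whose nilradicals $\mathfrak n_\pm$ are the sums of the positive, respectively negative, eigenspaces of $\operatorname{ad}x$.

Define $w\in\mathcal W$ and $J'\subset I$ by
$$wR^+=R_J^+\cup(-R_x),\qquad wR_{J'}=R_J.$$
Then $Q_-$ has type $J'$. We identify $\mathbf H_{J'}$ with $\mathbf H_J$ by $g\mapsto wgw^{-1}$, $\gamma\mapsto w\gamma$, and put
$$\mathcal V_+=\mathbf H\otimes_{\mathbf H_J}\Delta',\qquad \mathcal V_-=\mathbf H\otimes_{\mathbf H_{J'}}\Delta'.$$
Both are $\operatorname{Ind}\Delta'$ as graded $\mathcal W$-modules. For $\mathcal V_-$ the identification is $g\otimes n\mapsto gw^{-1}\otimes n$.

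Let $\delta_\pm\in\mathbb C[t,r]$ be the determinant of $\operatorname{ad}(tx+rh)-2r$ on $\mathfrak n_\pm/[y,\mathfrak n_\pm]$. It is a product of $d_y-d'_y$ factors $\pm at-(m+2)r$ with $a>0$ and $m\ge0$. Hence:

(a) *$\delta_+$ and $\delta_-$ are coprime, and $\delta_+(t,1)\ne0$ when $\operatorname{Re}t\le0$.*

The parabolic subgroup $Q_\pm$ gives a closed embedding $X'_y\to X_y$. This induces an $\mathbf H[t]$-linear, $A'(y)$-equivariant map $\Psi_\pm:\mathcal V_\pm\to\Delta$ of degree $d_y-d_y'$. By [L4, 1.17], it becomes an isomorphism once $\delta_\pm$ is inverted. We need a sharper statement.

(b) *$\Phi_\pm=\delta_\pm\Psi_\pm^{-1}$ maps $\Delta$ into $\mathcal V_\pm$. It is injective and has degree zero.*

Indeed, let $\mathcal A=y+\mathfrak z_{\mathfrak n_\pm}(f)$. The strong induction theorem [L4, 2.16] identifies $\mathcal V_\pm$ with the equivariant homology of the family of the $X_z$, $z\in\mathcal A$. Under this identification $1\otimes\Delta'$ comes from the closed subset $\mathcal A\times X'_y$, through the Thom isomorphism. Direct image from the fibre over $y$ is therefore a map $\Delta\to\mathcal V_\pm$. Its composite with $\Psi_\pm$ is multiplication by the Euler class of $\mathfrak z_{\mathfrak n_\pm}(f)$, which is $\delta_\pm$ up to sign. Since $\Delta$ is free over $\mathbb C[t,r]$, this proves (b).

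**1.5.** Specializing $\Psi_+$ at $(0,1)$ gives an isomorphism of $\mathcal W$-modules

(a) $\operatorname{Ind}\Pi'_{y,\psi}\cong\bigoplus_\phi[\phi:\psi]\,\Pi_{y,\phi}$.

With 1.1(b), this implies:

(b) *$E'_{y,\psi}\neq0$ if and only if there is a $\phi$ with $E_{y,\phi}\ne0$ and $[\phi:\psi]\neq0$.*

We also need:

(c) *If $E_{y,\phi}\neq0$, then some conjugate of $y$ is distinguished in some $M_J$.*

Let $S$ be a maximal torus of $Z_G(y)$. By 1.1(b), $X_y$ has nonzero Euler characteristic, so $S$ fixes a point of $X_y$. After conjugation we may assume that this point is $P$ and that $S\subset L$. Now $S$ centralizes the image of $y$ in $\mathfrak l$, which is distinguished [L1, 2.8]. So $S$ is central in $L$. The Levi subgroup $Z_G(S)$ therefore contains $L$, and is conjugate to some $M_J$. This proves (c).

## 2. An intertwining operator

**2.1.** In this section $J\ne I$, $x$ is adapted to $J$, and $N$ is as in 1.3(b). Give $Y=\operatorname{Ind}N$ the induced Hermitian form. Let $\operatorname{pr}:Y\to N$ be the orthogonal projection onto $1\otimes N$.

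As in 1.4, the space $Y$ underlies two $\mathbb H$-modules,
$$Y_+(t)=\mathbb H\otimes_{\mathbb H_J}N_t,\qquad Y_-(t)=\mathbb H\otimes_{\mathbb H_{J'}}N_t.$$
In $Y_\pm(t)$ we have
$$\tilde\gamma(1\otimes n)=1\otimes(\tilde\gamma_J+t\gamma(x))n\ \mp\ \tfrac12\sum_{\alpha\in R_x}c_\alpha\gamma(\alpha^\vee)\,s_\alpha\otimes n. \tag{a}$$
For $Y_+$ this is the definition of $\tilde\gamma$. For $Y_-$, use $\tilde\gamma w=w\,\widetilde{w^{-1}\gamma}$ and $w(R^+\setminus R_{J'})=-R_x$.

The vectors $s_\alpha x$ $(\alpha\in R_x)$ differ from each other and from $x$. So the cosets $s_\alpha\mathcal W_J$ are distinct and nontrivial. It follows from (a) that
$$\operatorname{pr}\tilde\gamma(s_\alpha\otimes n)=\pm\tfrac12c_\alpha\gamma(\alpha^\vee)n,$$
and that $\operatorname{pr}\tilde\gamma$ vanishes on $g\otimes N$ for every other nontrivial coset. Comparing these formulas with (a), and using $\tilde\gamma_J=\tilde\gamma+\frac12\sum_{R_x}c_\alpha\gamma(\alpha^\vee)s_\alpha$, we obtain:

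(b) *For imaginary $t$, both $Y_+(t)$ and $Y_-(t)$ are unitary.*

(c) *The map $\operatorname{pr}:Y_-(t)\to N_t$ is $\mathbb H_J$-linear.*

**2.2.** We show:

(a) *For $t\notin\mathbb R_{\geq0}$, the space $\operatorname{Hom}_{\mathbb H}(Y_+(t),Y_-(t))$ is spanned by a unique map $\tau(t)$ with $\operatorname{pr}\tau(t)(1\otimes n)=n$ for all $n$. The function $\tau$ is rational, has no poles outside $\mathbb R_{\ge0}$, and satisfies*
$$\tau(t)=1+t^{-1}K_x+O(t^{-2})\qquad(t\to\infty).$$

The element $\xi=(x,\cdot)\in V^*$ is central in $\mathbb H_J$ and acts on $N_t$ by $t|x|^2$.

The weights of $Y_-(t)$ are the $g(\mu+tx)$, where $\mu$ is a weight of $N$ and $gR_J^+\subset R^+$. To see this, apply [So, Lemma 2.2] to $J'$. By 2.1(c), the eigenvalues of $\xi$ on $\ker\operatorname{pr}$ are the numbers $(x,g\mu)+t(x,gx)$ with $g\ne1$. Here $(x,g\mu)\ge0$ by 1.3(b), and $(x,gx)<|x|^2$. Hence $\xi-t|x|^2$ is invertible on $\ker\operatorname{pr}$ whenever $t\notin\mathbb R_{\geq0}$.

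For such $t$, the kernel of $\xi-t|x|^2$ in $Y_-(t)$ is an $\mathbb H_J$-submodule which $\operatorname{pr}$ maps isomorphically onto $N_t$. Frobenius reciprocity and Schur's lemma give the first assertion.

By 2.1(a), $\xi$ acts on $Y_-(t)$ as $tF_0+F_1$. Here $F_0$ is the scalar $(x,gx)$ on $g\otimes N$, the operator $F_1$ is independent of $t$, and
$$F_1(1\otimes n)=\sum_{\alpha\in R_x}c_\alpha(x,\alpha^\vee)\,s_\alpha\otimes n.$$
Write $\tau(t)(1\otimes n)=1\otimes n+v(t)$ with $v(t)\in\ker\operatorname{pr}$. Then
$$\bigl(t(F_0-|x|^2)+F_1\bigr)v(t)=-F_1(1\otimes n).$$
This gives the statements on rationality and poles. The operator $F_0-|x|^2$ is invertible on $\ker\operatorname{pr}$, and equals $-\alpha(x)(x,\alpha^\vee)$ on $s_\alpha\otimes N$. So $v(t)=t^{-1}K_x\otimes n+O(t^{-2})$. As $\tau$ commutes with $\mathcal W$, this proves (a).

**2.3.** We show:

(a) *For nonzero imaginary $t$, the operator $\tau(t)^*\tau(t)$ is the scalar*
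$$\beta(t)=\prod_{\alpha\in R_x}\Bigl(1-\frac{c_\alpha^2}{\alpha(\nu+tx)^2}\Bigr).$$

In the localization of $\mathbb H$, the elements $\iota_i=s_i-c_{\alpha_i}\alpha_i^{-1}$ satisfy
$$\iota_i\gamma=s_i(\gamma)\iota_i,\qquad \iota_i^2=1-c_{\alpha_i}^2\alpha_i^{-2}.$$
Let $\iota$ be their product along a reduced word for $w$, and $\iota'$ the product in the reverse order. Since $R^+\cap wR^-=R_x$, we have $\iota\iota'=\prod_{R_x}(1-c_\alpha^2\alpha^{-2})$.

We can write $\iota=w+\sum_{g<w}g\,q_g$, where the denominators of the rational functions $q_g$ are products of roots outside $R_{J'}$. These are invertible on the $\mathbb H_{J'}$-module $N_t$ when $t$ is not real. So $\iota\otimes n$ is defined in $\mathbb H\otimes_{\mathbb H_{J'}}N_t$. It is an eigenvector of $\xi$ with eigenvalue $t|x|^2$. Its image under $\operatorname{pr}$ is $n$, because $w$ is minimal in $w\mathcal W_{J'}$. Thus $\tau(t)(1\otimes n)=\iota\otimes n$.

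Now replace $(J,x,t,w)$ by $(J',-w^{-1}x,-t,w^{-1})$. We obtain a unique intertwiner $\tau':Y_-(t)\to Y_+(t)$ with $\operatorname{pr}\tau'(1\otimes n)=n$ on $Y$. It sends the generator $1\otimes n$ of $\mathbb H\otimes_{\mathbb H_{J'}}N_t$ to $\iota'\otimes n$. Hence $\tau'\tau(1\otimes n)=\iota\iota'\otimes n$. The function $\iota\iota'$ is $\mathcal W_J$-invariant, so it acts on $N_t$ by $\beta(t)$.

Finally, for imaginary $t$ the adjoint $\tau(t)^*$ is an intertwiner by 2.1(b), and it has the same normalization as $\tau'$. So it equals $\tau'$, and (a) follows.

**2.4.** The rational function $\beta$ has real coefficients, and by 2.3(a) it is real on the imaginary axis. It is therefore even. Its zeros and poles are real, and $\beta(\infty)=1$. Thus $\beta(t)=\prod_{z\neq0}(1-z/t)^{m(z)}$ with $m(z)=m(-z)$. Put
$$\theta(t)=\prod_{z>0}(1-z/t)^{m(z)},\qquad U(t)=\tau(t)/\theta(t).$$
The function $\theta$ has no zeros or poles in $\operatorname{Re}t<0$, and $|\theta|^2=\beta$ on the imaginary axis. Moreover $\theta(t)=1-e/t+O(t^{-2})$, where $e=\frac12\sum_z m(z)|z|$. The formula for $\beta$ gives
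$$e=\sum_{\alpha\in R_x}\frac{|\alpha(\nu)+c_\alpha|+|\alpha(\nu)-c_\alpha|-2|\alpha(\nu)|}{2\alpha(x)}=\sum_{\alpha\in R_x}\frac{\max(0,\,c_\alpha-|\alpha(\nu)|)}{\alpha(x)}.$$
We conclude:

(a) *$U$ is holomorphic and nonzero for $\operatorname{Re}t<0$, is unitary on the imaginary axis, and satisfies $U(t)=1+t^{-1}(K_x+e)+O(t^{-2})$.*

Being rational and bounded on the axis, $U$ has no pole at $0$ either.

**Proposition 2.5.** *The operator $K_x+e$ on $Y$ is positive semidefinite. Its kernel consists of the $v$ such that $U(t)v=v$ for all $t$.*

By 2.4(a) and the maximum principle, $\|U(t)\|\le1$ for $\operatorname{Re}t\le0$. For a unit vector $v$, put
$$k(t)=\langle U(t)v,v\rangle=1+t^{-1}\langle(K_x+e)v,v\rangle+O(t^{-2}).$$
Then $|k|\le1$ on the half-plane. Letting $t\to-\infty$ gives $\langle(K_x+e)v,v\rangle\ge0$.

Suppose that $(K_x+e)v=0$ and $k\not\equiv1$. Then $k(t)=1+at^{-j}+\cdots$ with $a\neq0$ and $j\ge2$. Since $j\geq 2$, there is a ray in the open left half-plane on which $\operatorname{Re}(at^{-j})>0$. Far out on this ray $|k|>1$, a contradiction. So $k\equiv1$, and $\|U(t)\|\le1$ forces $U(t)v=v$. The converse follows from the expansion of $U$. ∎

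## 3. Comparison with the top cohomology

**3.1.** Keep the notation of 1.3 and 1.4, with $J\neq I$ and $E'=E'_{y,\psi}\ne0$. Apply $\operatorname{Hom}_{A'(y)}(\psi^*,-)$ to $\Delta$, $\mathcal V_\pm$, $\Psi_\pm$ and $\Phi_\pm$, without changing their names. Representations of $\mathcal W$ are self-dual, so the part of $\Delta$ of degree zero is
$$\Delta_0\cong\bigoplus_\phi[\phi:\psi]\,E_{y,\phi}. \tag{a}$$
It is nonzero by 1.5(b).

At $(t,1)$, the module $\mathcal V_\pm$ specializes to $Y_\pm(t)$. The part of $\mathcal V_\pm$ of degree zero specializes injectively onto a subspace $\operatorname{Ind}E'\subset Y$. This subspace is independent of $t$ and of the sign, and is stable under $K_x$.

**3.2.** At $r=1$, define
$$B(t)=\Phi_-\Psi_+/\delta_+:\ Y_+(t)\to Y_-(t).$$
This is an intertwiner, and $B\Phi_+=\Phi_-$. By 1.4(a),(b) it is holomorphic for $\operatorname{Re}t\le0$. By 2.2(a), $B=\lambda U$ for a rational function $\lambda$. We show:

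(a) *$\lambda$ is a nonzero constant, and $\Phi_+(\Delta_0)\subset\ker(K_x+e)$.*

Let $0\ne\omega\in\Delta_0$. By 1.4(b), the vectors $v_\pm=\Phi_\pm\omega$ lie in $\operatorname{Ind}E'$, are nonzero, and do not depend on $t$. They satisfy
$$\lambda(t)U(t)v_+=v_-.$$
On the imaginary axis $U$ is unitary, so $|\lambda|$ is a nonzero constant there.

In $\operatorname{Re}t<0$, the function $\lambda$ has no pole, because $B$ is holomorphic and $U\ne0$. It has no zero, because $U$ is holomorphic and $v_-\neq0$. By reflection in the axis, it has no zeros or poles in $\operatorname{Re}t>0$ either. Hence $\lambda$ is constant.

It follows that $U(t)v_+$ is independent of $t$. Letting $t\to\infty$ gives $U(t)v_+=v_+$, and Proposition 2.5 yields (a).

**3.3.** We show the converse:

(a) *If $v\in\operatorname{Ind}E'$ and $(K_x+e)v=0$, then $v\in\Phi_+(\Delta_0)$.*

By Proposition 2.5, $B(t)v=\lambda v$. Regard $v$ as an element of degree zero in both $\mathcal V_+$ and $\mathcal V_-$. Applying $\delta_+\Psi_-$ gives
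$$\delta_-\Psi_+v=\lambda\,\delta_+\Psi_-v$$
at $r=1$. The two sides are homogeneous of the same degree, so the equality holds in $\Delta$.

Now $\Delta$ is free over $\mathbb C[t,r]$, and $\delta_+,\delta_-$ are coprime. Thus $\Psi_+v=\delta_+\omega$ for some $\omega\in\Delta$. The element $\omega$ has degree zero, and $\Phi_+\omega=v$. This proves (a).

## 4. The main result

**Theorem 4.1.** *Let $J\subset I$, let $x$ be adapted to $J$, and let $E'=E'_{y,\psi}\in\operatorname{Irr}\mathcal W_J$. Let $h$ and $\nu$ be as in 1.3.*

(a) *The least eigenvalue of $K_x$ on $\operatorname{Ind}E'$ is*
$$-\sum_{\alpha\in R_x}\frac{\max(0,\,c_\alpha-|\alpha(\nu)|)}{\alpha(x)}.$$

(b) *The ground space is isomorphic to $\bigoplus_\phi[\phi:\psi]\,E_{y,\phi}$.*

(c) *No constituent of the ground space occurs in another eigenspace. In particular, the ground space does not depend on $x$.*

The case $J=I$ is trivial. Otherwise, (a) and (b) follow from 2.5, 3.1(a), 3.2(a) and 3.3(a). By 1.5(a) and 1.1(c), a nonzero $E_{y,\phi}$ has multiplicity $[\phi:\psi]$ in $\operatorname{Ind}\Pi'_{y,\psi}$. This module contains $\operatorname{Ind}E'$, so (c) follows from (b). ∎

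**4.2.** By 4.1(c), the ground space can be found from character values alone. Its constituents are the $E\subset\operatorname{Ind}E'$ which minimize the mean eigenvalue
$$\frac{\sum_{g\in\mathcal W_J}\operatorname{tr}(g,E')\operatorname{tr}(gK_x,E)}{\sum_{g\in\mathcal W_J}\operatorname{tr}(g,E')\operatorname{tr}(g,E)}.$$

For the ordinary Springer correspondence we have $\nu=h$ and $c_\alpha=2$. By $\mathfrak{sl}_2$-theory the least eigenvalue is then
$$-2\sum_{a>0}\frac{\dim\{z\in\mathfrak g:\ [y,z]=0,\ [x,z]=az\}}{a}. \tag{a}$$

**4.3.** It remains to treat distinguished orbits. For $v\in V$, let $\operatorname{cl}(v)$ be the sum of exterior multiplication and contraction by $v$ on $\Lambda=\bigwedge V_{\mathbb C}$. For a $\mathcal W$-module $E$, consider the self-adjoint operator
$$\mathcal T=\tfrac12\sum_{\alpha\in R^+}c_\alpha\,s_\alpha\otimes\operatorname{cl}(\alpha^\vee)$$
on $E\otimes\Lambda$. Let $m(E)$ be the least eigenvalue of $\mathcal T^2$. For a $\mathcal W_J$-module $E'$, define $m(E')$ in the same way using $R_J^+$.

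**Proposition 4.4** (compare [BCT], [C], [CT]). *If $E=E_{y,\phi}\neq0$, then $|h|^2\le|h_0|^2+m(E)$. Equality holds if $y$ is distinguished.*

Let $N$ be the module of 1.3(b) for $J=I$, so that $|h|^2=|h_0|^2+|\nu|^2$. Take an orthonormal basis $(b_i)$ of $V$ with dual basis $(\gamma_i)$. On $N\otimes\Lambda$, put $D=\sum_i\tilde\gamma_i\otimes\operatorname{cl}(b_i)$.

The operator $D$ is skew-adjoint and anticommutes with each $s_\alpha\otimes\operatorname{cl}(\alpha^\vee)$. Moreover $D+\mathcal T=\sum_i\gamma_i\otimes\operatorname{cl}(b_i)$ has square $|\nu|^2$. Hence
$$\mathcal T^2=|\nu|^2+D^*D. \tag{a}$$
Since $E\subset N$, this gives the inequality.

Let $y$ be distinguished. We claim that $\ker D\neq0$. The operator $D$ commutes with the diagonal action of $\mathcal W$ and reverses the parity of $\Lambda$. If it were bijective, we would have $\operatorname{tr}(g,N)\det(1-g,V)=0$ for all $g$. The character of $\Pi_{y,\phi}$ would then be supported on conjugates of proper subgroups $\mathcal W_J$, and so would be a combination of characters induced from them. By 1.5(a), it would be a combination of the $\Pi_{y_1,\phi_1}$ with $y_1$ not distinguished. This contradicts the linear independence in 1.1.

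By (a), some constituent $E_1$ of $N$ has $m(E_1)=|\nu|^2$. Suppose $E_1\not\cong E$. By 1.1(c), $y$ lies in the boundary of the orbit attached to $E_1$. Let $h_1$ be a Dynkin element of that orbit. After conjugation, $y$ lies in the sum of the eigenspaces of $\operatorname{ad}h_1$ with eigenvalues $\ge2$. The optimality of $h$ ([K], [Sl]) gives $|h|\le|h_1|$, with equality only if $h$ and $h_1$ are conjugate. The orbits differ, so $|h|<|h_1|$. The inequality already proved, applied to $E_1$, now gives $m(E_1)>|\nu|^2$. This contradiction proves the proposition. ∎

**Theorem 4.5.** *Let $E\in\operatorname{Irr}\mathcal W$ be attached to the orbit $C$.*

(a) *$C$ meets the Lie algebra of $M_J$ if and only if $E$ occurs in the ground space of $\operatorname{Ind}E'$ for some $E'\in\operatorname{Irr}\mathcal W_J$.*

(b) *Let $J$ be minimal with this property, and let $E'$ be as in (a). Then $E'$ is attached to a distinguished orbit of $M_J$ contained in $C$. Its Dynkin element satisfies $|h|^2=|h_0|^2+m(E')$.*

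Part (a) follows from 4.1(b) and 1.5(b). For (b), the orbit of $E'$ lies in $C$ by 4.1(b). If it were not distinguished, then by 1.5(c) for $M_J$ it would meet a smaller standard Levi subalgebra. By (a), this contradicts the minimality of $J$. The formula is Proposition 4.4 for the derived group of $M_J$. ∎

**4.6.** In exceptional types, $J$ and $|h|^2$ already determine $C$. Indeed, $M_J$ has at most one simple factor not of type $A$, and the distinguished orbits of that factor have different Dynkin indices.

In all types, $h$ itself is recovered from the least eigenspace of $\mathcal T^2$ on $E'\otimes\Lambda$. The proof of 4.4 shows that this eigenspace is $\ker D$. By [BCT, 4.2, 4.4], there is a homomorphism $\zeta$, depending only on $R_J$ and $c$, from the $\mathcal W_J$-invariant polynomials on the span of $R_J^\vee$ to the centre of the group algebra of the pin cover of $\mathcal W_J$. It has the property that $\zeta(q)$ acts on $\ker D$ by $q(\nu)$. This determines $\mathcal W_J\nu$, hence $h_0+\nu$ up to conjugacy, and hence $C$.

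## 5. Computations in types $E_6$ and $E_8$

**5.1.** Let $G$ be simply connected of type $E_6$, and consider the block of [L5, 5.1]. Here $y_0$ is regular in $L$, of type $2A_2$. The system $R$ has type $G_2$, with a long simple root $\alpha_0$ and a short simple root $\alpha_3$. Their root spaces are $\mathbb C$ and $\mathbb C^3\otimes\mathbb C^3$, so $c_{\alpha_0}=2$ and $c_{\alpha_3}=6$.

As in [L5], let $\rho$ be the reflection representation and $\rho'$ the other 2-dimensional one. Let $\epsilon$ and $\epsilon'$ be the linear characters which are $-1$ only on the long reflections, and only on the short reflections, respectively.

Take $J=\{3\}$, $\alpha_0(x)=1$ and $E'=1$. The orbit attached to $E'$ is the regular orbit of $A_5$. Let $r_j$ be the reflection in the positive root at angle $j\pi/6$ from $\alpha_3$. Then
$$K_x=2(r_1+r_5)+6(r_2+r_4)+r_3.$$
Number the constituents $1,\rho,\rho',\epsilon$ of $\operatorname{Ind}1$ by $k=0,1,2,3$. On the $\mathcal W_J$-fixed line of the $k$-th one, $r_j$ has diagonal entry $\cos(jk\pi/3)$. The eigenvalues of $K_x$ are therefore
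$$17,\quad -5,\quad -7,\quad 7.$$
So $\rho'$ is attached to the class $A_5$. This is [L5, Theorem 5.5(a)], and part (b) of that theorem follows by [L5, 5.4].

As a check on 4.1(a), the five roots in $R_x$ take the values $9,3,0,-3,-9$ on $\nu$. The predicted eigenvalue is $-(0+3+1+3+0)=-7$.

The rest of the block comes out in the same way. For $J=\{0\}$ and $\alpha_3(x)=1$, the eigenvalues on $1,\rho,\rho',\epsilon'$ are $\frac{49}3,\frac73,-\frac{11}3,-\frac{41}3$. Inducing a sign representation gives the ground space $\operatorname{sgn}$. So $1,\epsilon,\rho$ belong to distinguished orbits.

Give the coroots of $E_6$ length $1$, so that $|h_0|^2=8$. Put $\kappa_j=3\sqrt3$ for even $j$ and $\kappa_j=1$ for odd $j$. The eigenvalues of $\mathcal T^2$ are the numbers $|\sum_{j=0}^5\kappa_je^{\sqrt{-1}\,jl\pi/6}|^2$ for $l=1,3,5$, namely $148,28,76$. The representation $1$ gives $l=1$, $\epsilon$ gives $l=5$, and $\rho$ gives $l=1,3$. Theorem 4.5 now yields the whole block:

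| $E$ | $1$ | $\epsilon$ | $\rho$ | $\rho'$ | $\epsilon'$ | $\operatorname{sgn}$ |
|---|---|---|---|---|---|---|
| $J$ | $I$ | $I$ | $I$ | $\{3\}$ | $\{0\}$ | $\emptyset$ |
| $\lvert h\rvert^2$ | 156 | 84 | 36 | 35 | 9 | 8 |
| class | $E_6$ | $E_6(a_1)$ | $E_6(a_3)$ | $A_5$ | $2A_2+A_1$ | $2A_2$ |

Note that $m(\rho')=m(\rho)=28$. The Dirac eigenvalue alone does not resolve the ambiguity.

**5.2.** Take the ordinary Springer correspondence for $E_8$, with $J$ of type $E_7$, $E'=1$, and $x$ the coroot of the highest root. The constituents of $\operatorname{Ind}1$ have dimensions $1,8,35,112,84$. The sum $z$ of all reflections acts on them by $120,90,72,60,60$. The central element $w_0$ acts by $+,-,+,-,+$.

On $\mathcal W_J$-fixed vectors we have $K_x=2(z-63)-w_0$. Its eigenvalues are $113,55,17,-5,-7$. So the class $E_7$ carries the representation of dimension $84$. Formula 4.2(a) gives $-2(3+\frac12)=-7$, as it should. Without the denominators $\alpha(x)$, the last two constituents would have the same eigenvalue.

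## 6. Final comments

**6.1.** In good characteristic, the tables of [L1], [LS], [S], completed by [L5], show that each block has a counterpart over $\mathbb C$ with the same correspondence. Theorems 4.1 and 4.5 therefore hold there, with $c_\alpha$ and $h$ taken from the complex group. This transfer relies on the tables; the proofs over $\mathbb C$ do not.

**6.2.** The restriction on the characteristic cannot be dropped. Take $G=Sp_4$, $M_J=GL_2$ and $E'=1$ in the ordinary Springer correspondence. Then $K_x$ is a multiple of the sum of three reflections, and its ground space has two non-isomorphic constituents. In characteristic 2 there are five unipotent classes and five irreducible representations, so each class carries only one. Thus 4.1(b) fails.

On the other hand, Hetz's theorem [H] says that the two exceptional blocks of $E_8$ in characteristic 3 follow the pattern of 5.1. I have no form of the rule that covers all blocks in bad characteristic.

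**6.3.** Theorem 4.1(b) determines the restriction of $\phi$ to $A'(y)$, and so the rank of the local system, from the correspondence for $M_J$. The rule does not say which local system goes with which representation when several representations are attached to one distinguished orbit.
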